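\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\operatorname{\mathbb{E}}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\del}{\partial}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\TA}{\mathtt{a}}
\newcommand{\TB}{\mathtt{b}}
\newcommand{\TC}{\mathtt{c}}

\title{The Spectrum of Word Statistics for Any Number of Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

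\begin{document}

\begin{abstract}
Shuffle a word uniformly at random, and count the occurrences of shorter words in it as subsequences. Even-Zohar, Lakrec and Tessler found the asymptotic spectrum of these counts for an alphabet of two letters. We treat every alphabet. The covariance of all $k$-letter counts is diagonalized exactly, for all sample sizes, with eigenvalues in closed form.

For subwords of one fixed composition, we show that each limiting eigenvalue is an explicit product times an eigenvalue of a matrix whose size is a Kostka number. With two letters this matrix is a scalar, and the known theorem follows. With three letters or more, its eigenvalues are in general not expressible by radicals.

The method also gives the principal components of the $k$-pattern densities of a random permutation, and their variances, for every $k$. These were previously described for $k\le 6$.
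\end{abstract}

\maketitle

\section{Introduction}

\subsection{Word Statistics}

When several real samples are pooled and sorted, their labels spell a word, and a rank test is a function of this word. Many classical tests are linear combinations of \emph{subword counts}. Here $\#u(w)$ is the number of occurrences of $u$ in $w$ as a subsequence, not necessarily consecutive.

If all samples come from one continuous distribution, then the word follows the \emph{multi-sample model} $\mathcal{W}'(\bn)$. Fix an alphabet $\Sigma$ of $d\ge2$ letters and a composition $\bn=(n_x)_{x\in\Sigma}$ of $n$. The word $w$ is uniform among those in which each letter $x$ appears $n_x$ times. This paper determines the second moments of subword counts in this model.

\subsection{Spaces of Subword Counts}

Let $W_k=\R\Sigma^k$ be the space of formal sums $f=\sum_u f_u u$ of $k$-letter words. Let $W_\kappa\subseteq W_k$ be spanned by the words of composition $\kappa=(k_x)_{x\in\Sigma}$. The counts extend linearly, and have two normalizations:
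\[
\bar\# f=\frac{\#f}{\binom nk}\quad (f\in W_k),\qquad\qquad
\tilde\# f=\frac{\#f}{\prod_x\binom{n_x}{k_x}}\quad (f\in W_\kappa).
\]
The problem is to diagonalize the second moment form on each of these spaces.

Even-Zohar, Lakrec and Tessler \cite{ELT} solved it asymptotically on $W_k$ for words with independent letters. In the model $\mathcal{W}'(\bn)$ they worked on $W_\kappa$. For every alphabet, they graded this space by order of magnitude \cite[Theorem 3]{ELT}. For two letters, they found the full limiting spectrum \cite[Theorem 4]{ELT}. They observed that with three samples or more the eigenspaces may depend on the proportions $n_x/n$, and did not diagonalize that case. A parallel grading of permutation patterns is due to Even-Zohar \cite{EZ}, who diagonalized the covariance for patterns of length at most six.

These questions are tied to card shuffling. Dieker and Saliola \cite{DS} diagonalized the random-to-random shuffle, and their eigenspaces underlie the two-sample theorem. Reiner, Saliola and Welker \cite{RSW} introduced the shuffles that move several cards at once. Lafreni\`ere \cite{Laf} computed their eigenvalues recursively, and Brauner, Commins, Grinberg and Saliola \cite{BCGS} gave a closed form.

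We add two ingredients. The first is that the second moment operator on $W_k$, for the right inner product, has exactly the nonzero spectrum of one of these shuffles. The second is a product formula for the norms of the maps that lift the Dieker--Saliola eigenspaces. It replaces the two-letter computations of \cite{ELT}.

\subsection{Main Results}

Write $(n)_k=n(n-1)\cdots(n-k+1)$ and $[k]=\{1,\dots,k\}$. For compositions, let $\kappa!=\prod_x k_x!$, $\bn^\kappa=\prod_x n_x^{k_x}$ and $(\bn)_\kappa=\prod_x(n_x)_{k_x}$. A word written in place of $\kappa$ stands for its composition.

For partitions, $\nu\preceq\lambda$ means that $\lambda/\nu$ is a \emph{horizontal strip}, that is, $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$. The box $a$ in row $i$ and column $j$ has \emph{content} $c(a)=j-i$. We write $\bar\lambda=(\lambda_2,\lambda_3,\dots)$, $S^\lambda$ for the Specht module, and $K_{\lambda\kappa}$ for the Kostka number. The integers $D_\nu$ are determined by $\dim S^\lambda=\sum_{\nu\preceq\lambda}D_\nu$. They count the desarrangement tableaux of shape $\nu$, see \cite{RSW,DS}.

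\medskip
We begin with all words of length $k$. The mean frequency of $u$ is $q(u)=\Exp\bar\#u=(\bn)_u/(n)_k$. Let $W_k(\bn)$ be the span of the words with $q(u)>0$, with the inner product
\[
\langle f,f'\rangle_\bn=\sum_u q(u)f_uf'_u .
\]
This is the analogue, for sampling without replacement, of the inner product that \cite{ELT} uses for independent letters.

\begin{thm}[Exact spectrum under $\mathcal{W}'(\bn)$]\label{main1}
For every alphabet, every $\bn$ and every $k\le n$, there is an orthogonal decomposition
\[
W_k(\bn)=E_0\oplus\bigoplus_{\lambda\vdash n}\ \bigoplus_{\nu\preceq\lambda,\ |\nu|\le k}E_{\lambda/\nu},
\qquad \dim E_{\lambda/\nu}=D_\nu K_{\lambda\bn},
\]
such that $\bar\#f\equiv0$ for $f\in E_0$, and for all $f\in E_{\lambda/\nu}$ and $f'\in W_k(\bn)$,
\[
\Exp\left[\bar\#f\;\bar\#f'\right]=\Lambda_{\lambda/\nu}\,\langle f,f'\rangle_\bn ,
\]
where
\begin{equation}\label{exact}
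\Lambda_{\lambda/\nu}=\frac{k!^2\,(n-k)!}{n!^2}\sum_{i=|\nu|}^{k}\frac{(-1)^{k-i}}{(k-i)!\,(i-|\nu|)!}\prod_{a\in\lambda/\nu}\bigl(i+1+c(a)\bigr)>0 .
\end{equation}
Let $r=n-\lambda_1$. If $n\ge2k^2$ then, with an absolute implied constant,
\begin{equation}\label{asym}
\Lambda_{\lambda/\nu}=\frac{1+O(k^2/n)}{n^r}\cdot\frac{k!^2}{(k-|\nu|)!\,(k+\nu_1)!}
\prod_{\substack{a\in\lambda/\nu\\ \text{below row }1}}\bigl(k+1+c(a)\bigr).
\end{equation}
\end{thm}

\begin{rmk*}
The sample sizes affect the eigenvalues only through their sum $n$. No assumption on their ratios is needed, and \eqref{asym} is an asymptotic formula for all $k=o(\sqrt n)$. The component $\nu=\varnothing$ is the constant statistic, so all the others have mean zero. When all $n_x\ge k$, Proposition \ref{spaces} describes $E_{\lambda/\nu}$ by linear algebra that does not grow with $n$.
\end{rmk*}

We next fix the composition $\kappa$, which is the setting of \cite[Theorem 4]{ELT}. The space $W_\kappa$ has the standard inner product, in which words are orthonormal. For $\nu\preceq\lambda\vdash k$, let $h_\lambda$ be the product of the hook lengths in the first row of $\lambda$, and let
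\[
\omega_{\lambda/\nu}=\frac{1}{(\lambda_1+|\nu|)!\,\prod_{a\in\lambda/\nu}(\lambda_1-c(a))}.
\]

The sample sizes will enter through a problem on words of length $r=k-\lambda_1$. Let $V_0\subset\R\Sigma$ consist of the combinations whose coefficients sum to zero. Let $Z^{\bar\lambda}_\kappa$ be the space of all $\psi\in V_0^{\otimes r}$ that lie in the $S^{\bar\lambda}$-isotypic part and are supported on words $v$ with $(\kappa)_v\ne0$. On this space consider the quadratic forms
\begin{equation}\label{PR}
P(\psi)=\sum_{v}\frac{\psi_v^2}{\bn^v},\qquad\qquad R(\psi)=\sum_{v}\frac{\psi_v^2}{(\kappa)_v}.
\end{equation}
Both are $S_r$-invariant, so every eigenvalue of $P$ relative to $R$ has multiplicity divisible by $\dim S^{\bar\lambda}$. Dividing the multiplicities by this number leaves $K=K_{\lambda\kappa}$ positive numbers, denoted $\theta_1,\dots,\theta_K$.

Finally, for $I\subseteq[k]$ let $u_I$ be the subword of $u$ in the positions $I$, and let $f_I(v)=\sum_{u:\,u_I=v}f_u$.

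\begin{thm}[Spectrum on a fixed composition]\label{main2}
For every alphabet and every $\kappa$, there is an orthogonal decomposition, independent of $\bn$,
\[
W_\kappa=\bigoplus_{\lambda\vdash k}\ \bigoplus_{\nu\preceq\lambda}W_\kappa^{\lambda/\nu},\qquad \dim W_\kappa^{\lambda/\nu}=D_\nu K_{\lambda\kappa},
\]
with the following properties. Fix $f\in W_\kappa^{\lambda/\nu}$ and $f'\in W_\kappa^{\lambda'/\nu'}$. Let $r=k-\lambda_1$, $r'=k-\lambda'_1$, and $n_*=\min_x n_x\to\infty$.
\begin{enumerate}
\item[(a)] If $\nu\ne\nu'$ then $\Exp[\tilde\#f\,\tilde\#f']=0$ for every $\bn\ge\kappa$.
\item[(b)] If $\lambda\ne\lambda'$ then $\Exp[\tilde\#f\,\tilde\#f']=O\bigl(n_*^{-(r+r'+1)/2}\bigr)$.
\item[(c)] If $\lambda=\lambda'$ and $\nu=\nu'$ then
\[
\Exp\left[\tilde\#f\;\tilde\#f'\right]=\kappa!^2\,\omega_{\lambda/\nu}\sum_{|I|=r}\ \sum_{v\in\Sigma^r}\frac{f_I(v)f'_I(v)}{\bn^v}+O\bigl(n_*^{-r-1}\bigr).
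\]
The eigenvalues of the main term on $W_\kappa^{\lambda/\nu}$, each repeated $D_\nu$ times, are
\[
\kappa!\;h_\lambda\;\omega_{\lambda/\nu}\;\theta_i,\qquad i=1,\dots,K_{\lambda\kappa}.
\]
\end{enumerate}
\end{thm}

With two letters $K_{\lambda\kappa}\le1$, and Theorem \ref{main2} gives \cite[Theorem 4]{ELT}, see Example \ref{two}. One would like a closed form for the $\theta_i$ over larger alphabets as well. The next result shows that in general there is none.

\begin{thm}[Unsolvability for three samples or more]\label{main3}
Let $d\ge3$, $r\ge1$ and $K=\binom{r+d-2}{r}$. For all $(\kappa,\bn)\in\mathbb N^{2d}$ outside a set of density zero, the numbers $\theta_1,\dots,\theta_K$ of the shape $\lambda=(k-r,r)$ are the roots of an irreducible polynomial over $\mathbb Q$ with Galois group $S_K$.
\end{thm}

\begin{rmk*}
The $\theta_i$ are homogeneous in $\bn$. Hence the limiting eigenvalues at the rational proportions $\bp=\bn/n$ are rational multiples of them. For $K\ge5$ they cannot be written by radicals, and this happens for every $d\ge3$, starting at $r=4$ when $d=3$. This is consistent with Theorem \ref{main1}, since passing from $W_k$ to $W_\kappa$ takes a principal submatrix. Theorem \ref{main3} concerns two-row shapes and typical parameters. We do not classify the solvable cases, some of which appear in Example \ref{solvable}.
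\end{rmk*}

The same numbers $\omega_{\lambda/\nu}$ govern permutation patterns. For $\sigma\in S_k$, let $P_\sigma$ be the proportion of $k$-subsets on which a uniform permutation of $[n]$ has the relative order $\sigma$.

\begin{thm}[Spectrum of permutation patterns]\label{main4}
Let $k\ge1$. Every $S^\lambda$ with $\lambda\vdash k$ has an orthonormal basis $e_1,e_2,\dots$ with labels $\nu^{(1)},\nu^{(2)},\ldots\preceq\lambda$, the label $\nu$ appearing $D_\nu$ times, such that the statistics
\[
X^\lambda_{ij}=\sqrt{\frac{\dim S^\lambda}{k!}}\ \sum_{\sigma\in S_k}\langle e_i,\sigma e_j\rangle\,P_\sigma
\]
satisfy, for $r=k-\lambda_1$ and $r'=k-\lambda_1'$,
\[
n^{(r+r')/2}\,\Exp\left[X^\lambda_{ij}X^{\lambda'}_{i'j'}\right]\ \xrightarrow[n\to\infty]{}\
\begin{cases}
k!^2\;h_\lambda\;\omega_{\lambda/\nu^{(i)}}\;\omega_{\lambda/\nu^{(j)}} & (\lambda,i,j)=(\lambda',i',j'),\\
0&\text{otherwise.}
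\end{cases}
\]
\end{thm}

The coefficient vectors of the $X^\lambda_{ij}$ are an orthonormal basis of $\R^{k!}$. Thus the diagonalization by matrix elements, found in \cite{EZ} for $k\le6$, exists for every $k$.

\subsection{Examples}

\begin{ex}[Two Samples]\label{two}
Let $\Sigma=\{\TA,\TB\}$, $\lambda=(k-r,r)$ and $\nu=(k-r-i,r-j)$. The space $Z_\kappa^{(r)}$ is spanned by $\psi=(\TA-\TB)^{\otimes r}$. The binomial theorem and Vandermonde's identity give
\[
P(\psi)=\Bigl(\frac1{n_\TA}+\frac1{n_\TB}\Bigr)^r,\qquad R(\psi)=\frac{(k-r+1)_r}{(k_\TA)_r(k_\TB)_r}.
\]
Since $h_\lambda=(k-r+1)_r\,(k-2r)!$, the eigenvalue in Theorem \ref{main2} is
\[
\frac{k_\TA!^2\,k_\TB!^2\,(k-2r)!\,(k-2r+1)!}{(k_\TA-r)!\,(k_\TB-r)!\,i!\,(2k-r-i-j)!\,(k-2r+1+j)!}\Bigl(\frac1{n_\TA}+\frac1{n_\TB}\Bigr)^r ,
\]
which is the formula of \cite[Theorem 4]{ELT}.
\end{ex}

\begin{ex}[Pairwise Comparisons and Dice]
For $k=2$ and $\nu=(1,1)$, Theorem \ref{main1} concerns the span of the Mann--Whitney statistics $\#(xy-yx)$. However many samples there are, it gives only two eigenvalues:
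\[
\Lambda_{(n-1,1)/(1,1)}=\frac{2(n+1)}{3n(n-1)},\qquad \Lambda_{(n-2,1,1)/(1,1)}=\frac{2}{3n(n-1)}.
\]
The first yields the classical variance $n_\TA n_\TB(n+1)/3$ of $\#(\TA\TB-\TB\TA)$ for two samples. For three samples, the second eigenspace is spanned by
\[
f=\frac{\TA\TB-\TB\TA}{n_\TA n_\TB}+\frac{\TB\TC-\TC\TB}{n_\TB n_\TC}+\frac{\TC\TA-\TA\TC}{n_\TC n_\TA}.
\]
So the cyclic sum $\#f$ of the biases of three random dice has variance exactly $n/(3n_\TA n_\TB n_\TC)$.
\end{ex}

\begin{ex}[Hooks and Distinct Letters]\label{solvable}
Let all $k_x\ge1$. For $r=1$, Lagrange multipliers show that the $\theta_i$ are the $d-1$ roots of $\sum_xk_x\prod_{y\ne x}(\theta-k_y/n_y)$. For the hook $\lambda=(k-r,1^r)$, the forms \eqref{PR} are exterior powers of those for $r=1$. Hence the $\theta_i$ are the products of $r$ of these roots. If $\kappa=(1,\dots,1)$ and all $n_x=N$, then $P=N^{-r}R$. In this case every component is an eigenspace, with eigenvalue $h_\lambda\,\omega_{\lambda/\nu}N^{-r}$.
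\end{ex}

\begin{ex}[Patterns of Length Three]
The strips $(2,1)/(1,1)$ and $(2,1)/(2,1)$ have $\omega=\frac1{24}$ and $\frac1{120}$, and $h_{(2,1)}=3$. Theorem \ref{main4} gives the eigenvalues $\frac3{16},\frac3{80},\frac3{80},\frac3{400}$ in order $1/n$, a case computed in \cite{JNZ}. The strip $(1,1,1)/(1,1)$ gives $\frac13$ in order $1/n^2$.
\end{ex}

\section{Decompositions}

This section constructs the components and proves the facts about them that the theorems share. Inner products without a subscript are standard. Elements of $W_k$ are also viewed as functions on words.

\subsection{The Algebra of Words}

Let $V=\R\Sigma$, so that $W_k=V^{\otimes k}$. The operator $\sh_x$ inserts the letter $x$ in all possible places. Its adjoint $\del_x$ deletes one $x$ in all possible ways, and $\Theta_{yx}$ replaces one $y$ by $x$ in all possible ways. Insertions commute with each other, and so do deletions. We write $\sh^\alpha=\prod_x\sh_x^{\alpha_x}$, and similarly $\del^\alpha$. On $W_k$,
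\begin{equation}\label{comm}
\del_y\sh_x-\sh_x\del_y=\Theta_{yx}+\delta_{xy}(k+1),
\end{equation}
as in \cite[Lemma 36]{DS}. Indeed, the last term comes from deleting the inserted letter. If an original $y$ is deleted, then the two slots next to it merge into one, which accounts for $\Theta_{yx}$.

If $u$ has composition $\kappa\le\bn$ and $\alpha=\bn-\kappa$, then summing over the words $w$ of composition $\bn$,
\begin{equation}\label{count}
\sum_w\#u(w)\,w=\frac{\sh^\alpha u}{\alpha!}.
\end{equation}

\subsection{Representations}

The group $\GL(V)$ acts on $W_k$, with the $\Theta_{yx}$ spanning the action of its Lie algebra. A permutation $\sigma\in S_k$ acts by moving the letter in position $i$ to position $\sigma(i)$. We use the following standard facts \cite{FH,OV}.

\begin{enumerate}
\item[(R1)] There is an orthogonal decomposition $W_k=\bigoplus_\lambda W^\lambda$ into isotypic parts for both groups, over $\lambda\vdash k$ with at most $d$ rows, and $W^\lambda\cong S^\lambda\otimes V_\lambda$. The $W_\kappa$ are the weight spaces. The weight $\kappa$ has multiplicity $K_{\lambda\kappa}$ in $V_\lambda$, and this is zero if some $k_x>\lambda_1$.
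\item[(R2)] $V_\nu\otimes\Sym^jV$ is the direct sum of the $V_\lambda$ with $\lambda\succeq\nu$ and $|\lambda/\nu|=j$.
\item[(R3)] $S^\lambda$ has nonzero $S_{k-t}$-invariants if and only if $\lambda_1\ge k-t$. For $t=r=k-\lambda_1$, they form the $S_r$-module $S^{\bar\lambda}$. By the hook length formula, $k!\dim S^{\bar\lambda}=r!\,h_\lambda\dim S^\lambda$.
\item[(R4)] The Jucys--Murphy element $J_{k+1}=\sum_{i\le k}(i\ \,k{+}1)$ acts on $(W^\lambda\otimes V)\cap W^{\lambda+b}$ as the scalar $c(b)$. For $\tau=(k\ \,k{+}1)$ we have $J_{k+1}\tau-\tau J_k=1$.
\end{enumerate}

\subsection{The Components}

\begin{definition}
Let $H^\nu=W^\nu\cap\bigcap_x\ker\del_x$, and let $L^\nu$ be the sum of the spaces $\sh^\alpha H^\nu$ over all $\alpha$. Set
\[
W^{\lambda/\nu}=L^\nu\cap W^\lambda,\qquad W^{\lambda/\nu}_\kappa=W^{\lambda/\nu}\cap W_\kappa .
\]
\end{definition}

\begin{ex*}
$H^\varnothing=\R$ and $H^{(1)}=H^{(2)}=0$, while $H^{(1,1)}$ is spanned by all $xy-yx$.
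\end{ex*}

This is the decomposition of Dieker and Saliola \cite{DS}, with all compositions taken together. We derive the properties that we need. For $g\in\GL(V)$ we have $g\sh_x=\sh_{gx}g$, so all the spaces $H^\nu$, $L^\nu$ and $W^{\lambda/\nu}$ are $\GL(V)$-modules. Write $H^\nu\cong V_\nu^{\oplus m_\nu}$.

\begin{lemma}\label{L}
The spaces $L^\nu$ are stable under all $\sh_x$ and $\del_x$, and $\bigoplus_kW_k$ is their orthogonal direct sum. Moreover, $L^\nu=\bigoplus_{\lambda\succeq\nu}W^{\lambda/\nu}$, and $W^{\lambda/\nu}$ contains at most $m_\nu$ copies of $V_\lambda$.
\end{lemma}

\begin{proof}
Stability under $\del_x$ follows from \eqref{comm} by induction on the length. Let $h\in H^\nu$ and $g\in L^{\nu'}$ with $\nu'\ne\nu$. Then $\del^\alpha g\in L^{\nu'}\subseteq H^{\nu'}+\sum_x\operatorname{im}\sh_x$, which is orthogonal to $h$. Hence $\langle\sh^\alpha h,g\rangle=0$.

By adjointness, $W_k=\bigoplus_{\nu\vdash k}H^\nu\oplus\sum_x\sh_xW_{k-1}$, so the $L^\nu$ span by induction. Finally, $L^\nu$ is a quotient of $H^\nu\otimes\Sym V$, and (R2) applies.
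\end{proof}

\subsection{Norms of Lifts}

Let $T:W_k\otimes V\to W_{k+1}$ be the $\GL(V)$-map given by $T(f\otimes x)=\sh_xf$. Its adjoint is $T^*g=\sum_x\del_xg\otimes x$. Identifying $W_k\otimes V$ with $W_{k+1}$, relation \eqref{comm} becomes
\begin{equation}\label{TT}
T^*T=(k+1)+J_{k+1}+(T\otimes1)\,\tau\,(T^*\otimes1).
\end{equation}

For $\nu\preceq\lambda$ define the rational function
\[
G_{\lambda/\nu}(z)=(z+|\nu|+1)\prod_{a\in\lambda/\nu}\frac{z-c(a)+1}{z-c(a)}.
\]
A \emph{corner} of $\lambda/\nu$ is a box of the strip that is last in its row. For a corner $a$, let
\[
\gamma_a=G_{(\lambda-a)/\nu}(c(a)),\qquad X_a=\bigl(W^{(\lambda-a)/\nu}\otimes V\bigr)\cap W^\lambda .
\]

The boxes of a horizontal strip have distinct contents, all at least $-|\nu|$. Two of them have consecutive contents only if they are adjacent in a row. It follows that $\gamma_a>0$, and that the poles of $G_{\lambda/\nu}$ are the contents of the corners, with residues $\gamma_a$. Expanding at infinity, we obtain
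\begin{equation}\label{pf}
G_{\lambda/\nu}(z)=z+|\lambda|+1+\sum_{a\text{ corner}}\frac{\gamma_a}{z-c(a)}.
\end{equation}

\begin{prop}\label{norm}
Let $\nu\preceq\lambda$, where $\lambda$ has at most $d$ rows. Then $W^{\lambda/\nu}\cong V_\lambda^{\oplus m_\nu}$. For every corner $a$ of $\lambda/\nu$, the map $T/\sqrt{\gamma_a}$ is an isometry from $X_a$ onto $W^{\lambda/\nu}$.
\end{prop}

\begin{proof}
We use induction on $|\lambda/\nu|$, the case $\lambda=\nu$ being trivial. Suppose that the claim holds for $\lambda\vdash k$. Let $\lambda+b\succeq\nu$ have at most $d$ rows.

Let $U_a:W^{\lambda/\nu}\to X_a$ be the inverse of $T/\sqrt{\gamma_a}$. By Lemma \ref{L} and (R2), $T^*$ maps $W^{\lambda/\nu}$ into $(L^\nu\otimes V)\cap W^\lambda$, which is the orthogonal sum of the $X_a$. Therefore
\begin{equation}\label{Tstar}
T^*=\sum_{a\text{ corner}}\sqrt{\gamma_a}\;U_a\qquad\text{on }W^{\lambda/\nu}.
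\end{equation}

Take $g\in X_b=(W^{\lambda/\nu}\otimes V)\cap W^{\lambda+b}$, and let $g_a=(U_a\otimes1)g$, so that $\|g_a\|=\|g\|$. Since $U_a$ is a $\GL(V)$-map, $g_a$ lies in each of $W^{\lambda-a}\otimes V\otimes V$, $W^\lambda\otimes V$ and $W^{\lambda+b}$. By (R4), $J_kg_a=c(a)g_a$ and $J_{k+1}g_a=c(b)g_a$, and hence
\[
\|g\|^2=\langle(J_{k+1}\tau-\tau J_k)g_a,g_a\rangle=(c(b)-c(a))\,\langle\tau g_a,g_a\rangle .
\]
For $a\ne a'$ we have $\langle\tau g_a,g_{a'}\rangle=0$, because $\tau$ preserves $W^{\lambda-a}\otimes V\otimes V$. Now \eqref{TT}, \eqref{Tstar} and \eqref{pf} give
\[
\|Tg\|^2=\Bigl(k+1+c(b)+\sum_a\frac{\gamma_a}{c(b)-c(a)}\Bigr)\|g\|^2=G_{\lambda/\nu}(c(b))\,\|g\|^2 .
\]

This factor is $\gamma_b>0$, so $T$ embeds $X_b$ in $W^{(\lambda+b)/\nu}$. By (R2), $X_b$ has $m_\nu$ copies of $V_{\lambda+b}$. The target has at most $m_\nu$ copies, so the map is onto.
\end{proof}

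Counting copies of $V_\lambda$ in $W^\lambda$ now gives $\dim S^\lambda=\sum_{\nu\preceq\lambda}m_\nu$, so $m_\nu=D_\nu$. Since the $W^{\lambda/\nu}$ are $\GL(V)$-modules, there is an orthogonal decomposition
\begin{equation}\label{Y}
S^\lambda=\bigoplus_{\nu\preceq\lambda}Y^{\lambda/\nu},\qquad W^{\lambda/\nu}=Y^{\lambda/\nu}\otimes V_\lambda,\qquad \dim Y^{\lambda/\nu}=D_\nu .
\end{equation}
In particular $\dim W^{\lambda/\nu}_\kappa=D_\nu K_{\lambda\kappa}$. Also, $L^\nu\cong H^\nu\otimes\Sym V$ by (R2).

\subsection{The Merging Form}

Add a new letter $*$ to the alphabet. The components over $\Sigma$ are contained in the corresponding components over $\Sigma\cup\{*\}$. For $I\subseteq[k]$ and $v\in\Sigma^{|I|}$, let $[I,v]$ be the word with $v$ in the positions $I$ and stars elsewhere. For a $k$-set $A$ of integers, let $A_I$ be the set of its elements whose ranks are in $I$.

\begin{definition}
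For $|I|=|J|=t$, let $M(I,J)$ be the number of pairs of $k$-sets with $A\cup B=[2k-t]$ and $A\cap B=A_I=B_J$. The \emph{merging form} on words with $k-t$ stars is
\[
\cM_t\bigl([I,v],[J,v']\bigr)=\delta_{vv'}\,M(I,J).
\]
\end{definition}

The numbers $M(I,J)$ form the merging matrix of \cite{ELT}.

\begin{prop}\label{merge}
Let $g\in W^{\lambda/\nu}$ and $g'\in W^{\lambda'/\nu'}$ over $\Sigma\cup\{*\}$ be combinations of $k$-letter words with exactly $k-r$ stars, where $\lambda_1=\lambda_1'=k-r$. Then
\[
\cM_r(g,g')=(2k-r)!\;\omega_{\lambda/\nu}\,\langle g,g'\rangle .
\]
\end{prop}

\begin{proof}
We evaluate $\langle\sh_*^mg,\sh_*^mg'\rangle/m!^2$ in two ways as $m\to\infty$.

For the words $[I,v]$ and $[J,v']$, this quantity is $\delta_{vv'}$ times the number of pairs of $k$-sets $A,B\subseteq[k+m]$ with $A_I=B_J$. There are $\binom{k+m}{2k-r}M(I,J)$ such pairs with no further common element, and $O(m^{2k-r-1})$ others. Hence
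\[
\frac{\langle\sh_*^mg,\sh_*^mg'\rangle}{m!^2}=\frac{\cM_r(g,g')}{(2k-r)!}\,m^{2k-r}+O(m^{2k-r-1}).
\]

On the other hand, $g\otimes*$ lies in $\bigoplus_bW^{\lambda+b}$ and has $\lambda_1+1$ stars. By (R1), only the box $b$ in the first row can contribute. Thus $g\otimes*\in X_b$ with $c(b)=\lambda_1$, and $\sh_*g=T(g\otimes*)$ is covered by Proposition \ref{norm}. The same argument applies to $\sh_*g$, and so on. If $(\lambda,\nu)\ne(\lambda',\nu')$ then the images of $g$ and $g'$ stay in different components, and both sides of the claim vanish.

Otherwise, after $t$ boxes have been added to the first row, the next step multiplies inner products by $(t+1)\,G_{\lambda/\nu}(\lambda_1+t)$. The product over $0\le t<m$ telescopes to
\[
m!\;\frac{(\lambda_1+|\nu|+m)!}{(\lambda_1+|\nu|)!}\prod_{a\in\lambda/\nu}\frac{\lambda_1+m-c(a)}{\lambda_1-c(a)}\ \sim\ m!^2\;\omega_{\lambda/\nu}\;m^{\lambda_1+k}.
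\]
Since $\lambda_1+k=2k-r$, comparing leading coefficients finishes the proof.
\end{proof}

\subsection{Functions of Few Letters}

The last preparation is a form of the Hoeffding decomposition for sampling without replacement, cf.\ \cite{BG}. For $\psi\in W_r$ supported on words with $(\kappa)_v\ne0$, define $f_\psi\in W_\kappa$ by
\[
f_\psi(u)=\frac{\psi(u_{[r]})}{(\kappa)_{u_{[r]}}}.
\]

\begin{lemma}\label{few}
Let $\lambda\vdash k$ and $r=k-\lambda_1$. The map $\psi\mapsto f_\psi$ is an $S_r$-isomorphism from $Z_\kappa^{\bar\lambda}$ onto the space of elements of $W^\lambda\cap W_\kappa$ that depend only on the first $r$ letters.
\end{lemma}

\begin{proof}
Every function of the first $r$ letters is $f_\psi$ for a unique $\psi$. By (R3), the functions of at most $t$ positions span the sum of the $W^\mu\cap W_\kappa$ with $\mu_1\ge k-t$. Hence $f_\psi$ lies in the part with $\mu_1=k-r$ if and only if it is orthogonal to all functions $h$ of fewer than $r$ positions. For a uniform word $u$ of composition $\kappa$,
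\[
\Exp\left[f_\psi(u)h(u)\right]=\frac1{(k)_r}\sum_v\psi_v\,\Exp\left[h(u)\mid u_{[r]}=v\right].
\]

Taking for $h$ the functions of $r-1$ of the first $r$ letters shows that $\psi\in V_0^{\otimes r}$ is necessary. It is also sufficient. Let $h$ be the indicator of given letters in the positions $I$, where $|I|<r$. The conditional expectation is an indicator depending on $I\cap[r]$, times a product of $|I\setminus[r]|$ affine functions of the letter counts of $v$. It is therefore a sum of functions of fewer than $r$ letters of $v$, and these are annihilated by $V_0^{\otimes r}$.

Finally, by (R3), the $S_r$-type $\bar\lambda$ singles out $\lambda$ among the shapes with first row $k-r$.
\end{proof}

\section{Words of Fixed Length}

\subsection{Proof of Theorem \ref{main1}}

Let $\mathcal R_m=\sum_{|\alpha|=m}\sh^\alpha\del^\alpha/\alpha!$. This operator removes $m$ letters and reinserts them, and is the shuffle of \cite{RSW}. Its eigenvalues are known from \cite{Laf,BCGS}. We derive them from Proposition \ref{norm}, in a form suited to $m$ close to the length of the word.

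\begin{lemma}\label{shuffle}
Let $s=|\nu|$ and $j=|\lambda/\nu|$. The operator $\mathcal R_m$ acts on $W^{\lambda/\nu}$ as a scalar $\varepsilon_m(\lambda)$, which is positive for $m\le j$ and zero for $m>j$. These scalars satisfy
\[
C_\lambda(\xi):=\prod_{a\in\lambda/\nu}\bigl(\xi+s+1+c(a)\bigr)=\sum_{m=0}^j\varepsilon_m(\lambda)\,(\xi)_{j-m}.
\]
\end{lemma}

\begin{proof}
We have $\mathcal R_0=1$ and $m\mathcal R_m=T(\mathcal R_{m-1}\otimes1)T^*$. By \eqref{Tstar} and induction, $\mathcal R_m$ is a scalar, and
\begin{equation}\label{rec}
m\,\varepsilon_m(\lambda)=\sum_{a\text{ corner}}\gamma_a\,\varepsilon_{m-1}(\lambda-a).
\end{equation}
This gives the claims on positivity and vanishing. Substituting $z=-\xi-s-1$ in \eqref{pf} and multiplying by $C_\lambda(\xi)$ yields
\[
(j-\xi)\,C_\lambda(\xi)+\xi\,C_\lambda(\xi-1)=\sum_{a\text{ corner}}\gamma_a\,C_{\lambda-a}(\xi).
\]
The operation on the left multiplies $(\xi)_{j-m}$ by $m$. So the coefficients of the monic polynomial $C_\lambda$ in the basis $(\xi)_{j-m}$ also satisfy \eqref{rec}, and they equal $\varepsilon_m(\lambda)$.
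\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $m=n-k$. Define $\mathcal A:W_k(\bn)\to W_\bn$ by $\mathcal Af=\sum_w\bar\#f(w)\,w$. Give the source the inner product $\langle-,-\rangle_\bn$, and give the target the inner product $\Exp[g(w)g'(w)]$. The operator to be diagonalized is then $\mathcal A^*\mathcal A$.

Let $u$ have composition $\bn-\alpha$. Then $q(u)=\bn!\,m!/(\alpha!\,n!)$, and by \eqref{count},
\[
\Exp\left[g(w)\,\bar\#u(w)\right]=\frac{\bn!}{n!}\cdot\frac{\langle\del^\alpha g,u\rangle}{\alpha!\binom nk}=q(u)\,\frac{k!}{n!}\,\langle\del^\alpha g,u\rangle .
\]
The factor $\alpha!$ has been absorbed in $q(u)$. Therefore
\begin{equation}\label{adj}
\mathcal A^*g=\frac{k!}{n!}\sum_{|\alpha|=m}\del^\alpha g,\qquad\qquad \mathcal A\mathcal A^*=\frac{k!^2\,m!}{n!^2}\,\mathcal R_m .
\end{equation}

By Lemma \ref{shuffle}, $\mathcal A\mathcal A^*$ is a scalar $\Lambda_{\lambda/\nu}$ on $W_\bn^{\lambda/\nu}$, which is positive exactly when $|\nu|\le k$. For those $\nu$ set
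\[
E_{\lambda/\nu}=\mathcal A^*W_\bn^{\lambda/\nu},\qquad\text{and let}\qquad E_0=\ker\mathcal A .
\]
By the singular value decomposition, these spaces decompose $W_k(\bn)$ orthogonally, have the stated dimensions, and $\mathcal A^*\mathcal A$ acts on $E_{\lambda/\nu}$ as $\Lambda_{\lambda/\nu}$. Here $j-m=k-s$, so Newton's interpolation formula gives
\[
\varepsilon_m(\lambda)=\frac1{(k-s)!}\sum_{t=0}^{k-s}(-1)^{k-s-t}\binom{k-s}{t}C_\lambda(t).
\]
With $i=s+t$, this proves \eqref{exact}.

For the asymptotics, note that $r\le s$ since $\lambda_{l+1}\le\nu_l$. The first row contributes $(i+n-r)!/(i+\nu_1)!$ to the product in \eqref{exact}. The other factors are positive and increasing in $i$. Hence the absolute ratio of term $i-1$ to term $i$ is at most
\[
\frac{i-s}{k-i+1}\cdot\frac{i+\nu_1}{i+n-r}\le\frac{(k-s)(k+s)}{n}\le\frac{k^2}{n}.
\]
The alternating sum thus equals its term $i=k$ times $1+O(k^2/n)$. Together with $(n-k)!\,(n+k-r)!/n!^2=n^{-r}(1+O(k^2/n))$, this proves \eqref{asym}.
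\end{proof}

\subsection{Structure of the Eigenspaces}

The spaces $E_{\lambda/\nu}$ were defined through words of length $n$. They can also be described within $W_k$.

\begin{prop}\label{spaces}
Suppose that $n_x\ge k$ for all $x$, and let $r=n-\lambda_1$. Then $E_{\lambda/\nu}$ consists of the $f\in L^\nu\cap W_k$ such that
\begin{enumerate}
\item[(i)] $\del_xf$ is the same for all letters $x$;
\item[(ii)] $f$ is a linear combination of the functions $u\mapsto\psi(u_I)/(\bn)_{u_I}$, where $|I|=r$ and $\psi\in Z_\bn^{\bar\lambda}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F_k\subseteq W_k$ be the space defined by (i). For $g\in W_\bn$ and $|\beta|=n-k+1$, we have $\del^\beta g=0$ whenever some $\beta_x=0$, because $n_x>k-1$. So \eqref{adj} shows that $\del_x\mathcal A^*g=\frac{k!}{n!}\sum_\beta\del^\beta g$, and $\operatorname{im}\mathcal A^*\subseteq F_k$.

The map $\del_x:F_k\to F_{k-1}$ has kernel $\bigoplus_{\nu\vdash k}H^\nu$, so $\dim F_k\le\sum_{|\nu|\le k}\dim H^\nu$. This sum is also the rank of $\mathcal A^*$. Indeed, $L^\nu\cong H^\nu\otimes\Sym V$ and every weight of $H^\nu$ is at most $\bn$, so $\dim(L^\nu\cap W_\bn)=\dim H^\nu$. Hence $\operatorname{im}\mathcal A^*=F_k$. Since $\mathcal A^*$ preserves each $L^\nu$, we get $F_k\cap L^\nu=\bigoplus_\lambda E_{\lambda/\nu}$.

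Embed $W_k$ in $W_\bn$ by $\hat f(w)=f(w_{[k]})$. If $f=\mathcal A^*g$, then $\hat f(w)$ is the average of $g$ over the rearrangements of $w$ that keep its first $k$ letters in order. So $\hat f$ is obtained from $g$ by an element of $\R S_n$. It follows that $E_{\lambda/\nu}$ is cut out of $F_k\cap L^\nu$ by the condition $\hat f\in W^\lambda$.

By Lemma \ref{few}, applied with $\bn$ in place of $\kappa$, condition (ii) implies $\hat f\in W^\lambda$. For a fixed $I$, the functions $\psi(u_I)/(\bn)_{u_I}$ with $\psi\in V_0^{\otimes|I|}$ form the orthogonal complement, among functions of $u_I$, of those that use fewer positions. So the functions in (ii) span $W_k$ as $\lambda$ varies, and (ii) is equivalent to $\hat f\in W^\lambda$.
\end{proof}

\section{Words of Fixed Composition}

\subsection{Proof of Theorem \ref{main2}}

The decomposition and its dimensions are given by \eqref{Y}. By \eqref{count}, the vector $\sum_w\#f(w)\,w$ lies in $L^\nu$, so (a) follows from Lemma \ref{L}.

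For the other parts, expand $\#f\,\#f'$ over pairs of $k$-sets $A,B\subseteq[n]$, as in \cite{ELT}. For $|I|=|J|=t$, there are $\binom n{2k-t}M(I,J)$ pairs with $A\cap B=A_I=B_J$. Such a pair carries the words $u,u'$ only if $u_I=u'_J$. If this common subword has composition $\rho$, then the probability is $(\bn)_{2\kappa-\rho}/(n)_{2k-t}$. Since $(\bn)_{2\kappa-\rho}/(\bn)_\kappa^2=\bn^{-\rho}(1+O(1/n_*))$, we obtain
\begin{equation}\label{expand}
\Exp\left[\tilde\#f\;\tilde\#f'\right]=\sum_{t=0}^k\frac{\kappa!^2}{(2k-t)!}\sum_{|I|=|J|=t}\ \sum_{v\in\Sigma^t}M(I,J)\,\frac{f_I(v)f'_J(v)}{\bn^v}\,\bigl(1+O(1/n_*)\bigr).
\end{equation}

Apply to $f$ the invertible linear substitution that sends each $x\in\Sigma$ to $n_x^{-1/2}x+*$ and fixes $*$. The part of the image with $k-t$ stars is
\[
g_t=\sum_{|I|=t}\ \sum_{v\in\Sigma^t}\frac{f_I(v)}{\sqrt{\bn^v}}\;[I,v].
\]
It lies in $W^{\lambda/\nu}$, because this space is a module for the general linear group of the larger alphabet. By (R1), $g_t=0$ for $t<r$. Define $g_t'$ in the same way from $f'$.

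The terms of \eqref{expand} with $t<\max(r,r')$ therefore vanish. If $r\ne r'$ this proves (b). If $r=r'$, then Proposition \ref{merge} gives
\[
\Exp\left[\tilde\#f\;\tilde\#f'\right]=\frac{\kappa!^2\,\cM_r(g_r,g_r')}{(2k-r)!}+O(n_*^{-r-1})=\kappa!^2\,\omega_{\lambda/\nu}\,\langle g_r,g'_r\rangle+O(n_*^{-r-1}).
\]
This proves the rest of (b), and the formula in (c).

It remains to find the eigenvalues of $Q=\sum_{|I|=r}Q_I$, where $Q_I(f)=\sum_vf_I(v)^2/\bn^v$. Write $W^\lambda\cap W_\kappa=S^\lambda\otimes U$ with $\dim U=K_{\lambda\kappa}$, and regard the forms as symmetric operators on this space.

The operator $Q_{[r]}$ commutes with $S_r$, and factors through the projection to the $S_{k-r}$-invariants. By (R3) these invariants are $S^{\bar\lambda}\otimes U$. Schur's lemma gives $Q_{[r]}=\Pi\otimes B$, where $\Pi$ is the projection from $S^\lambda$ to $S^{\bar\lambda}$ and $B$ acts on $U$. The other $Q_I$ are conjugates of $Q_{[r]}$. The sum of the corresponding $\binom kr$ conjugates of $\Pi$ commutes with $S_k$, so it is a scalar, which is found by taking traces:
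\[
Q=\binom kr\frac{\dim S^{\bar\lambda}}{\dim S^\lambda}\;(1\otimes B)=\frac{h_\lambda}{(k-r)!}\;(1\otimes B).
\]

To compute $B$, identify $S^{\bar\lambda}\otimes U$ with $Z_\kappa^{\bar\lambda}$ by Lemma \ref{few}. Exactly $(k-r)!\,(\kappa)_v/\kappa!$ words of composition $\kappa$ begin with $v$. Therefore
\[
Q_{[r]}(f_\psi)=\frac{(k-r)!^2}{\kappa!^2}\,P(\psi),\qquad\qquad\|f_\psi\|^2=\frac{(k-r)!}{\kappa!}\,R(\psi).
\]
So $B$ has the eigenvalues $(k-r)!\,\theta_i/\kappa!$. On $W_\kappa^{\lambda/\nu}=Y^{\lambda/\nu}\otimes U$, the form $Q$ has the eigenvalues $h_\lambda\theta_i/\kappa!$, each repeated $D_\nu$ times. Multiplying by $\kappa!^2\omega_{\lambda/\nu}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{main3}}

Let $\Sigma=[d]$ and $z_x=1/n_x$. We may assume that all $k_x\ge r$, so that $Z_\kappa^{(r)}=\Sym^rV_0$. An element $\psi$ of this space is determined by its values $\psi_\alpha$ on words that avoid the letter $d$, and these values are free. Here $\alpha$ runs over the $K$ compositions of $r$ on the letters $1,\dots,d-1$. In these coordinates, the $\theta_i$ are the roots of
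\[
\chi(\theta)=\det(\theta-R^{-1}P)\in\mathbb Q(\kappa,z)[\theta].
\]

We use Hilbert's irreducibility theorem in the following form \cite{Coh}. A separable polynomial over a field of rational functions over $\mathbb Q$ keeps its Galois group under all integer specializations outside a set of density zero. The Galois group of $\chi$ contains the monodromy group of its roots, as the parameters vary over $\mathbb C$. So it suffices to show that the monodromy group is $S_K$.

\smallskip
\noindent\emph{A slice of the parameters.}
Use $\epsilon=1/k_d$ as a coordinate. For $j\ge1$, the weight $1/(k_d)_j=\epsilon^j/\prod_{i<j}(1-i\epsilon)$ is regular and vanishes at $\epsilon=0$. Set $\epsilon=0$, and fix algebraically independent real numbers $k_1,\dots,k_{d-1}>r$. Then
\begin{gather*}
R=\sum_{\alpha}\binom r\alpha\frac{\psi_\alpha^2}{(\kappa)_\alpha},\\
P=\sum_{\alpha}\binom r\alpha z^\alpha\psi_\alpha^2+r\,z_d\sum_{|\beta|=r-1}\binom{r-1}\beta z^\beta\Bigl(\sum_{x<d}\psi_{\beta+x}\Bigr)^2+O(z_d^2),
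\end{gather*}
where $\beta+x$ is $\beta$ with one more letter $x$.

After rescaling the coordinates, $\chi$ is the characteristic polynomial of a symmetric matrix $N(z)$ that is polynomial in $z$. On $z_d=0$ this matrix is diagonal, with the generically distinct entries $\theta_\alpha=(\kappa)_\alpha z^\alpha$. These label the roots consistently on that hyperplane, away from the discriminant. Let $\Gamma$ be the monodromy group obtained by varying $z$, acting on the labels. It is a subgroup of the full monodromy group.

\smallskip
\noindent\emph{Collisions.}
Fix $\beta$ and distinct letters $x,y<d$. Let $z^0$ be a generic point with $z_d=0$ and positive other coordinates, subject to
\[
(k_x-\beta_x)\,z_x=(k_y-\beta_y)\,z_y .
\]
Then $\theta_{\beta+x}=\theta_{\beta+y}$ at $z^0$. By genericity, any two labels that collide at $z^0$ agree outside $x$ and $y$. So they have the form $\beta'+tx$ and $\beta'+ty$ with $t\ge1$, and
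\[
(k_x-\beta'_x)_t\,(k_y-\beta_y)^t=(k_y-\beta'_y)_t\,(k_x-\beta_x)^t .
\]
Algebraic independence forces $t=1$, $\beta'_x=\beta_x$ and $\beta'_y=\beta_y$. The collisions therefore occur in disjoint pairs, and loops near $z^0$ permute the roots only within these pairs.

Some loop near $z^0$ exchanges $\beta+x$ and $\beta+y$. To see this, note that the two roots are those of a quadratic whose coefficients are holomorphic near $z^0$. By first order perturbation theory, they are the eigenvalues of a holomorphic $2\times2$ matrix that agrees to first order with the corresponding block of $N$. The discriminant of the quadratic is thus
\[
\ell(z-z^0)^2+4\eta^2z_d^2+O(|z-z^0|^3).
\]
Here $\ell$ is the linear part of the difference of the two diagonal entries. It is not a multiple of $z_d$, since $\theta_{\beta+x}-\theta_{\beta+y}$ has a simple zero. The number $\eta$ is the $z_d$-derivative of the off-diagonal entry, which is nonzero by the formula for $P$.

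The quadratic part has rank two, so the discriminant is not the square of a holomorphic function. If no loop exchanged the two roots, then their difference would be single-valued and bounded off an analytic hypersurface. It would extend to a holomorphic square root, which is a contradiction.

\smallskip
\noindent\emph{Generation.}
Call two labels equivalent if they are equal or their transposition is in $\Gamma$. This is an equivalence relation, and $\Gamma$ permutes its classes.

If $\beta$ is supported on $\{x,y\}$, then only one pair collides, and the loop above is a transposition. Hence all the labels that use at most two letters lie in one class $\mathcal C$.

If $\beta$ is not supported on $\{x,y\}$, then the label $rx$ takes part in no collision. The loop fixes it, and so preserves $\mathcal C$. In both cases, $\beta+x\in\mathcal C$ if and only if $\beta+y\in\mathcal C$. Such steps connect all the labels, so $\mathcal C$ contains them all, and $\Gamma=S_K$. \qed

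\section{Permutation Patterns}

\subsection{Proof of Theorem \ref{main4}}

Work over the alphabet $[k]\cup\{*\}$. Choose the basis of $S^\lambda$ as a union of orthonormal bases of the spaces $Y^{\lambda/\nu}$ in \eqref{Y}, labeled accordingly.

Let $\Omega_t$ be the set of words that consist of the letters $1,\dots,t$ once each, and $k-t$ stars. Let $\rho_t$ be the permutation representation of $S_k$ on $\Omega_t$, and regard $\cM_t$ as a symmetric matrix indexed by $\Omega_t$.

Consider two $k$-sets of positions with $A\cap B=A_I=B_J$ of size $t$. The $(2k-t)!$ relative orders of the values on $A\cup B$ are equally likely. The number of orders that give the patterns $\sigma$ on $A$ and $\sigma'$ on $B$ is $M(\sigma I,\sigma'J)$ if $\sigma|_I$ and $\sigma'|_J$ are order isomorphic, and zero otherwise. This number equals $\cM_t(\sigma[I,v],\sigma'[J,v])$ for each of the $t!$ orderings $v$ of $[t]$. Summing over all pairs $A,B$ gives
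\begin{equation}\label{perm}
\binom nk^2\Exp\left[P_\sigma P_{\sigma'}\right]=\sum_{t=0}^k\frac{(n)_{2k-t}}{(2k-t)!^2\;t!}\;\tr\left(\cM_t\,\rho_t(\sigma)^{\top}\cM_t\,\rho_t(\sigma')\right).
\end{equation}

Let $f,f'\in\R S_k$ be the coefficient vectors of $X^\lambda_{ij}$ and $X^{\lambda'}_{i'j'}$. By Schur orthogonality, $f$ acts on $S^\lambda$ as $\sqrt{k!/\dim S^\lambda}\;e_ie_j^\top$, and as zero on the other Specht modules. By (R3), $S^\lambda$ does not occur in $\rho_t$ for $t<r$, and occurs $\dim S^{\bar\lambda}$ times in $\rho_r$. Extending \eqref{perm} bilinearly, the terms with $t<\max(r,r')$ vanish. This settles the case $r\ne r'$.

Let $r=r'$, and put $F=\rho_r(f)$ and $F'=\rho_r(f')$. The image of $F$ lies in $W^{\lambda/\nu^{(i)}}$, and the image of $F^\top$ lies in $W^{\lambda/\nu^{(j)}}$. The same holds for $F'$ with its own labels. Proposition \ref{merge} gives
\[
F^\top\cM_rF'=(2k-r)!\;\omega_{\lambda/\nu^{(i)}}\,F^\top F',\qquad
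F'\cM_rF^\top=(2k-r)!\;\omega_{\lambda/\nu^{(j)}}\,F'F^\top .
\]
Applying these in turn,
\[
\tr\left(\cM_rF^\top\cM_rF'\right)=(2k-r)!^2\;\omega_{\lambda/\nu^{(i)}}\;\omega_{\lambda/\nu^{(j)}}\;\tr\left(F'F^\top\right).
\]
The last trace is zero unless $(\lambda,i,j)=(\lambda',i',j')$. In that case it equals $k!\dim S^{\bar\lambda}/\dim S^\lambda=r!\,h_\lambda$ by (R3). The leading term of \eqref{perm} is then $h_\lambda\,\omega_{\lambda/\nu^{(i)}}\,\omega_{\lambda/\nu^{(j)}}\,n^{2k-r}$. Dividing by $\binom nk^2\sim n^{2k}/k!^2$ proves the theorem. \qed

\end{document}
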